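\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conj}[theorem]{Conjecture}

\def\eps{\varepsilon}
\def\AA{\mathcal{A}}\def\PP{\mathcal{P}}\def\QQ{\mathcal{Q}}
\def\E{\mathsf{E}}\def\Ent{\mathsf{Ent}}\def\one{\mathbf{1}}
\def\VC{\mathrm{VC}}

\title{Regularity partitions of thin hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study $k$-uniform hypergraphs of bounded $\VC_{k-1}$-dimension. Up to an
error $\eps$, such a hypergraph is determined by partitions of the
$(k-1)$-tuples into polynomially many classes and partitions of the
$(k-2)$-tuples into exponentially many classes. The exponential cannot be
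avoided for any $k\ge3$. It follows that $3$-graphs of bounded
$\VC_2$-dimension have regular decompositions whose size is a single tower of
polynomial height. This replaces the double tower of Gishboliner, Shapira and
Wigderson, and a tower is known to be necessary. For every $k\ge3$, we obtain
regular partitions of size at level $k-1$ of the Ackermann hierarchy.
\end{abstract}

\section{Introduction}

Lov\'asz and Szegedy \cite{LS} call a graphon \emph{thin} if it excludes some
induced sub-bigraph. They prove that a thin graphon is $0$-$1$ valued, and that
its neighborhoods form a metric space of finite packing dimension. As a result,
it can be approximated within $\eps$ in edit distance by a stepfunction with
polynomially many steps. For finite bipartite graphs, partitions of polynomial
size were found by Alon, Fischer and Newman \cite{AFN}.

The goal of this paper is to find the corresponding theorem for hypergraphs.
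Excluding an induced $k$-partite pattern from a $k$-uniform hypergraph amounts
to bounding its $\VC_{k-1}$-dimension (see \cite{CPT}). Chernikov and Towsner
\cite{CT} proved that such a hypergraph can be approximated by a Boolean
combination of a bounded number of relations of arity $k-1$, but their proof
gives no explicit bound. (Under a much stronger assumption, polynomial
partitions of the vertices exist \cite{FPS}.)

The quantitative problem has been studied mainly for $k=3$. A regular
decomposition of a $3$-graph partitions both the vertices and the pairs, and
in general the number of vertex classes is of wowzer type \cite{MS}. For
bounded $\VC_2$-dimension, Terry \cite{T2} showed that polynomially many
classes of pairs suffice, and in \cite{T3} that the number of vertex classes
can still be of tower type. Gishboliner, Shapira and Wigderson \cite{GSW1}
proved that it is at most a \emph{double} tower, that is, a tower whose height
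is a tower in $1/\eps$. This left open whether a single tower is enough. We
show that it is.

In Section \ref{THIN} we prove our main result: \emph{if a $k$-uniform
hypergraph excludes a $k$-partite pattern, then up to an error $\eps$ it is
determined by partitions of the $(k-1)$-tuples into $\eps^{-C}$ classes and of
the $(k-2)$-tuples into $2^{\eps^{-C}}$ classes.} For $k=2$ this is the
polynomial approximation theorem quoted above. An example shows that for
$k\ge 3$ the second family of partitions cannot be dropped, nor made
polynomial.

The proof follows the two steps of \cite{LS}: an excluded pattern rules out
randomness, and the Sauer--Shelah Lemma then leaves only polynomially many
neighborhoods. In a thin hypergraph the neighborhoods of the $(k-1)$-tuples
need not form a space of bounded dimension. We show that both steps survive
\emph{inside the cells of a weak regularity partition}. Terry \cite{T2} used a
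related packing argument inside a fully regular decomposition, which is very
expensive to construct. Weak regularity costs only one exponential.

In Section \ref{REG} we derive the regularity lemmas. Once the hypergraph has
been replaced by polynomially many relations of arity $k-1$, only these have to
be regularized. This gives the single tower for $k=3$, and a bound at level
$k-1$ of the Ackermann hierarchy in general.

\section{Preliminaries}\label{PRELIM}

Let $J_1,\dots,J_k$ be probability spaces, $k\ge2$; the main case is that of
finite sets with the uniform measure. For $I\subseteq[k]$ we put
$J_I=\prod_{i\in I}J_i$, and $J=J_{[k]}$. All product measures are denoted by
$\pi$, and all sets and functions are measurable. A subset of $J_I$ is
identified with the cylinder over it.

A \emph{$k$-partite hypergraph} is a function $H:~J\to\{0,1\}$, which we also
view as a set. Two of them are \emph{$\eps$-close} if they differ on a set of
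measure at most $\eps$. A \emph{fiber} of $H$ is a function obtained by fixing
some of the variables. Throughout, $0<\eps\le1/2$, logarithms are binary, and
$h$ is the binary entropy function. The letter $C$ denotes constants,
independent of $H$ and $\eps$, whose value may change from line to line.

An \emph{$r$-frame} $\PP$ consists of a finite partition $\PP_I$ of $J_I$ for
every $r$-element set $I\subseteq [k]$. Its \emph{order} is
$\max_I|\PP_I|$. The \emph{cells} of one or several frames are the classes of
the common refinement of all their partitions. We write $f_\PP$ for the
function obtained by averaging $f$ over each cell, with value $0$ on cells of
measure $0$. A $0$-frame has a single cell.

A \emph{box of side $d$} is given by points $x_{i,b}\in J_i$ ($i\in[k]$,
$b\in[d]$), not necessarily distinct. For $a\in[d]^k$ we put
$x_a=(x_{1,a_1},\dots,x_{k,a_k})$. In a \emph{random box} the points $x_{i,b}$
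are independent. A \emph{pattern} is a function $F:~[d]^k\to\{0,1\}$, and $H$
\emph{contains} $F$ if some box satisfies $H(x_a)=F(a)$ for all $a$. We say
that $H$ is \emph{$d$-thin} if there is a pattern of side $d$ that it does not
contain. This notion is symmetric in the $k$ coordinates and is preserved when
$d$ is increased, so we always assume $d\ge2$.

The \emph{$\VC_{k-1}$-dimension} of $H$ is the largest $D$ for which some set
$A_1\times\dots\times A_{k-1}$, with $A_i\subseteq J_i$ and $|A_i|=D$, is
shattered by the fibers $H(.,y)$, $y\in J_k$. If $H$ is $d$-thin, then this
dimension is less than $d$. Conversely, if it is less than $D$, then $H$ is
$2^{D^{k-1}}$-thin: it cannot contain a pattern whose slices in the last
direction run through all subsets of $[D]^{k-1}$. So thinness and bounded
$\VC_{k-1}$-dimension are the same assumption.

We use the Sauer--Shelah Lemma: a family of subsets of an $m$-element set with
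VC-dimension at most $v$ has at most $\sum_{j\le v}\binom mj$ members. We also
use the estimate $\sum_{j\le\delta m}\binom mj\le2^{h(\delta)m}$ for
$\delta\le1/2$.

The \emph{cut norm} of a function $f$ on $J_{[r]}$ is
\[
\|f\|_\square=\sup\Bigl|\int_{S_1\cap\dots\cap S_r}f\,d\pi\Bigr|,
\]
where $S_i\subseteq J_{[r]\setminus\{i\}}$. The supremum is unchanged if the
sets $S_i$ are replaced by functions with values in $[0,1]$. The next three
lemmas are standard; the first goes back to Erd\H os \cite{Er} and the third to
Frieze and Kannan \cite{FK}. In the first two, the expectation is over a random
box of side $d$ in $J_{[r]}$.

\begin{lemma}\label{BOX}
If $f:~J_{[r]}\to[0,1]$, then
$\E\prod_{a\in[d]^r}f(x_a)\ge\bigl(\int f\bigr)^{d^r}$.
\end{lemma}

\begin{proof}
Integrate first over the $d$ points in $J_r$. By Jensen's inequality and
induction on $r$, the left side is
\[
\E\Bigl(\int_{J_r}\prod_{a\in[d]^{r-1}}f(x_a,y)\,dy\Bigr)^d
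\ge\Bigl(\int_{J_r}\Bigl(\int f(.,y)\Bigr)^{d^{r-1}}dy\Bigr)^d
\ge\Bigl(\int f\Bigr)^{d^r}.\qedhere
\]
\end{proof}

\begin{lemma}\label{COUNT}
If $f_a,g_a:~J_{[r]}\to[0,1]$ for $a\in[d]^r$, then
\[
\Bigl|\E\prod_af_a(x_a)-\E\prod_ag_a(x_a)\Bigr|\le\sum_a\|f_a-g_a\|_\square.
\]
\end{lemma}

\begin{proof}
Exchange the factors one at a time. When exchanging the factor of $a$, fix all
points of the box except the $r$ coordinates of $x_a$. Every other factor is
independent of at least one of these coordinates, so the change is at most
$\|f_a-g_a\|_\square$.
\end{proof}

\begin{lemma}\label{WEAK}
For any $g_1,\dots,g_n:~J_{[r]}\to[0,1]$ and $\delta>0$ there is an
$(r-1)$-frame $\QQ$ on $J_{[r]}$, of order at most $2^{n/\delta^2}$, such that
$\|g_j-(g_j)_\QQ\|_\square\le\delta$ for all $j$.
\end{lemma}

\begin{proof}
Start with the trivial frame. If the inequality fails for some $j$, refine the
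$r$ partitions by sets $S_1,\dots,S_r$ witnessing this. The order is at most
doubled, and $\sum_j\|(g_j)_\QQ\|_2^2$ increases by more than $\delta^2$. This
sum never exceeds $n$.
\end{proof}

\section{Thin hypergraphs}\label{THIN}

\subsection{The main theorem}

\begin{theorem}\label{MAIN}
For all $k,d\ge2$ there is a constant $C$ with the following property. For every
$d$-thin $k$-partite hypergraph $H$ and every $0<\eps\le1/2$ there are
\begin{itemize}
\item[\rm(a)] a $(k-1)$-frame $\PP$ of order at most $\eps^{-C}$, and
\item[\rm(b)] a $(k-2)$-frame $\QQ$ of order at most $2^{\eps^{-C}}$,
\end{itemize}
such that $H$ is $\eps$-close to a union of cells of $\PP$ and $\QQ$.
\end{theorem}

\begin{remark}
For $k=3$ the theorem colors the pairs with $\eps^{-C}$ colors and the vertices
with $2^{\eps^{-C}}$ colors. For most triples, the colors of the three pairs
and the three vertices then decide whether the triple is an edge.
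\end{remark}

We look at two examples before turning to the proof. The first explains why
$(k-1)$-tuples have to be partitioned.

\begin{example}\label{DUMMY}
Let $G$ be any $(k-1)$-partite hypergraph, and let
$H(x_1,\dots,x_k)=G(x_1,\dots,x_{k-1})$. Then $H$ is $2$-thin, since it contains
no pattern that depends on the last coordinate. So thinness puts no restriction
on relations of arity $k-1$.
\end{example}

One might expect from the case $k=2$ that a polynomial $(k-1)$-frame is enough
by itself. The second example shows that this is false for every $k\ge3$. The
counting argument is of a kind familiar from simultaneous message protocols
\cite{BGKL}.

\begin{example}\label{LOWER}
Let $r=k-1\ge2$ and let $N$ be large. There is a set $E\subseteq[N]^r$ with
$|E|\ge N^{r-2/3}/4$ that contains no product of $r$ two-element sets. Indeed,
select each point with probability $q=N^{-2/3}/2$. The expected number of such
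products is at most $N^{2r}q^{2^r}\le qN^r/2$, and we delete a point from each.

Let $J_1=\dots=J_r=[N]$, and let $J_k$ be the set of all subsets of $E$, all
with the uniform measure. Put $H(x,S)=1$ if and only if $x\in S$. By the choice
of $E$, the $\VC_{k-1}$-dimension of $H$ is at most $1$.

Let $\eps=N^{-2/3}/32$, and suppose that $H$ is $\eps$-close to a union $H'$ of
cells of a $(k-1)$-frame of order $L$. For a fixed $S$, the fiber $H'(.,S)$ is
determined by the classes of the $rN^{r-1}$ tuples of length $k-1$ that involve
$S$. So there are at most $L^{rN^{r-1}}$ such fibers. For at least half of the
sets $S$, the fiber $H'(.,S)$ differs from $S$ in at most
$2\eps N^r\le|E|/4$ points. Hence
\[
2^{|E|-1}\le L^{rN^{r-1}}\,2^{h(1/4)|E|}.
\]
As $h(1/4)<1$, we get $L\ge2^{c\eps^{-1/2}}$ with $c=c(k)>0$.

A $(k-1)$-frame of order $\ell$ and a $(k-2)$-frame of order $t$ can be merged
into a $(k-1)$-frame of order at most $\ell t^{k-1}$. So the exponential in
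Theorem \ref{MAIN}(b) is necessary, even if the bound in (a) is relaxed to
$2^{\eps^{-o(1)}}$.
\end{example}

\subsection{Approximation by fibers}

We first show that $H$ is almost determined by polynomially many of its fibers.
Without a bound on their number, this is a theorem of Chernikov and Towsner
\cite{CT}. The count of arrays below is essentially Terry's \cite{T1}, and
predicting one entry from all the others is an idea from learning theory
\cite{HLW}.

For a point $x\in J$ and sets $S_i\subseteq J_i$, consider the values of $H$ at
all points obtained from $x$ by replacing \emph{at least one} coordinate $x_i$
by an element of $S_i$. We call this list of values the \emph{profile} of $x$
over $(S_1,\dots,S_k)$. As a function of $x$, each entry of the profile is a
fiber with at most $k-1$ free variables.

\begin{lemma}\label{FIBERS}
Let $H$ be $d$-thin. There are sets $S_i\subseteq J_i$ with
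$|S_i|\le kd^2\eps^{-2d^k}$ such that $H$ is $\eps$-close to a $0$-$1$ valued
function of the profile over $(S_1,\dots,S_k)$.
\end{lemma}

\begin{proof}
Let $n=\lceil kd^2\eps^{-2d^k}\rceil$ and $\delta=\eps^2$. Take a random box of
side $n$, and consider the random array $A=(H(x_a):~a\in[n]^k)$. Let $\AA$ be
the set of its possible values, viewed as a family of subsets of $[n]^k$.

We claim that $\AA$ has VC-dimension at most $\delta n^k$. Suppose that it
shatters a set $R\subseteq[n]^k$ with $|R|>\delta n^k$. By Lemma \ref{BOX}, a
random box of side $d$ in $[n]^k$ lies in $R$ with probability greater than
$\delta^{d^k}\ge kd^2/n$. The probability that such a box repeats a point in
some direction is less than $kd^2/n$. So $R$ contains a product of $k$ sets
with $d$ elements each. This product is shattered, and hence $H$ contains every
pattern of side $d$, a contradiction.

By the Sauer--Shelah Lemma, $\Ent(A)\le\log|\AA|\le h(\delta)n^k$. By the chain
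rule, and since further conditioning does not increase entropy, there is an
index $a$ with
\[
\Ent\bigl(A_a\mid A_b:~b\ne a\bigr)\le h(\delta).
\]
Guess $A_a$ to be its more likely value given the other entries. Since
$2\min(p,1-p)\le h(p)\le2\sqrt p$, the guess is wrong with probability at most
$h(\delta)/2\le\eps$.

We can therefore fix all points of the box other than the $k$ coordinates of
$x_a$ so that the error probability, over the choice of $x_a$, is at most
$\eps$. Let $S_i$ consist of the at most $n-1$ fixed points in $J_i$. The
entries $A_b$ with $b\neq a$ all belong to the profile of $x_a$.
\end{proof}

This already gives a $(k-1)$-frame of exponential order, which is best possible
in the sense of Example \ref{LOWER}. Regularizing that frame would produce a
tower of exponential height for $k=3$. The next step removes this loss.

\subsection{Neighborhoods in a cell}

Fix points $s_1,\dots,s_m\in J_k$, where $m\ge d$. The \emph{neighborhood} of
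$x\in J_{[k-1]}$ among these points is
\[
N(x)=\{b\in[m]:~H(x,s_b)=1\}.
\]
In Example \ref{LOWER} there are few neighborhoods in this direction, but in the
other directions the family of neighborhoods has large VC-dimension. The
following lemma says that this cannot persist inside the cells of a suitable
frame. It is our version of Theorem 4.1 of \cite{LS}.

\begin{lemma}\label{LOCAL}
Let $H$ be $d$-thin and $0<\eta\le1/2$. There are a $(k-2)$-frame $\QQ$ on
$J_{[k-1]}$ of order at most $2^{(m/\eta)^C}$, where $C=C(k,d)$, and a set
$Z\subseteq J_{[k-1]}$ with $\pi(Z)\le\eta$, such that for every cell $Q$ of
$\QQ$ the family
\[
\{N(x):~x\in Q\setminus Z\}
\]
has VC-dimension less than $d$. In particular, it has at most $m^d$ members.
\end{lemma}

\begin{proof}
For every set $T=\{b_1<\dots<b_d\}\subseteq[m]$ and every $\sigma\in\{0,1\}^d$,
let $g_{T,\sigma}$ be the indicator function of
\[
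\{x\in J_{[k-1]}:~H(x,s_{b_j})=\sigma_j\text{ for }j=1,\dots,d\}.
\]
There are $n=\binom md2^d$ of these functions. Put
\[
D=d^{k-1},\qquad\gamma=\frac\eta{2n},\qquad\delta=\frac{\gamma^{2D}}{2D}.
\]
Apply Lemma \ref{WEAK} to all the functions $g_{T,\sigma}$ with error $\delta$.
The resulting frame $\QQ$ has order at most
$2^{n/\delta^2}\le2^{(m/\eta)^C}$. Write
$\bar g_{T,\sigma}=(g_{T,\sigma})_\QQ$, and let
\[
M_T=\{x:~\bar g_{T,\sigma}(x)\ge\gamma\text{ for every }\sigma\in\{0,1\}^d\}.
\]
This is the union of those cells in which the neighborhoods shatter $T$
robustly.

We claim that $\pi(M_T)\le\gamma$. Let $F$ be a pattern of side $d$ not
contained in $H$, and for $a\in[d]^{k-1}$ let
$\sigma_a=(F(a,1),\dots,F(a,d))$. Suppose that a box in $J_{[k-1]}$ satisfies
$g_{T,\sigma_a}(x_a)=1$ for all $a$. Together with $s_{b_1},\dots,s_{b_d}$ it
would form a box with pattern $F$. Hence
\begin{equation}\label{ZERO}
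\E\prod_{a\in[d]^{k-1}}g_{T,\sigma_a}(x_a)=0.
\end{equation}
On the other hand, $\bar g_{T,\sigma}\ge\gamma\one_{M_T}$ for every $\sigma$,
so Lemma \ref{BOX} gives
\begin{equation}\label{POS}
\E\prod_{a\in[d]^{k-1}}\bar g_{T,\sigma_a}(x_a)\ge\gamma^D\pi(M_T)^D.
\end{equation}
By Lemma \ref{COUNT}, the left sides of \eqref{ZERO} and \eqref{POS} differ by
at most $D\delta<\gamma^{2D}$. This proves the claim. Note that the lower bound
\eqref{POS} does not depend on the number of cells; this is why weak regularity
is sufficient.

Next, let
\[
R_{T,\sigma}=\{x:~g_{T,\sigma}(x)=1,\ \bar g_{T,\sigma}(x)<\gamma\}.
\]
The set $\{\bar g_{T,\sigma}<\gamma\}$ is a union of cells, so $g_{T,\sigma}$
and $\bar g_{T,\sigma}$ have the same integral over it. Thus
$\pi(R_{T,\sigma})\le\gamma$. Let $Z$ be the union of all the sets $M_T$ and
$R_{T,\sigma}$. Then $\pi(Z)\le2n\gamma=\eta$.

Let $Q$ be a cell not contained in $Z$, and let $T\subseteq[m]$, $|T|=d$. The
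cell $Q$ is disjoint from $M_T$, so there is a $\sigma$ with
$\bar g_{T,\sigma}<\gamma$ on $Q$. Every $x\in Q$ with $g_{T,\sigma}(x)=1$ then
lies in $R_{T,\sigma}\subseteq Z$. So the sets $N(x)$, $x\in Q\setminus Z$, do
not shatter $T$. The last assertion follows from the Sauer--Shelah Lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Apply Lemma \ref{FIBERS} with error $\eps/2$. We get sets $S_1,\dots,S_k$ and a
function $H_1$ of the profile that is $(\eps/2)$-close to $H$. List each $S_i$
as a sequence of $m$ points, with repetitions if necessary, where
$d\le m\le\eps^{-C}$.

Consider first the entries of the profile in which the $i$-th coordinate alone
is replaced. They form the neighborhood $N_i(x)$ of
$(x_j:~j\ne i)$ among the points of $S_i$. Apply Lemma \ref{LOCAL} in direction
$i$ with $\eta=\eps/(2k)$, to get a frame $\QQ^i$ on $J_{[k]\setminus\{i\}}$ and
a set $Z_i$. In each cell $Q$ of $\QQ^i$, number the values that $N_i$ takes on
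$Q\setminus Z_i$ by integers from $1$ to $m^d$. Label each point of
$Q\setminus Z_i$ by the number of its neighborhood, and label the points of
$Z_i$ by $0$. The same labels are used in all cells. Let
$\PP_{[k]\setminus\{i\}}$ be the partition according to the labels. This defines
a $(k-1)$-frame $\PP$ of order at most $m^d+1\le\eps^{-C}$. Outside $Z_i$, the
label and the cell of $\QQ^i$ together determine $N_i$.

The remaining entries of the profile, at most $(m+1)^k$ in number, have at least
two coordinates replaced. Each of them is a function on $J_I$ for some $I$ with
$|I|=k-2$. Let $\QQ_I$ be the common refinement of the level sets of the
entries belonging to $I$ and of the two partitions $\QQ^i_I$ with $i\notin I$.
This defines a $(k-2)$-frame $\QQ$ of order at most $2^{\eps^{-C}}$.

Every cell of $\PP$ and $\QQ$ is either contained in $Z=Z_1\cup\dots\cup Z_k$ or
disjoint from it. On a cell of the second kind the whole profile is constant,
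and hence so is $H_1$. Therefore $H_1\setminus Z$ is a union of cells. It
differs from $H$ on a set of measure at most $\eps/2+k\eta=\eps$.
\end{proof}

\subsection{Hypergraphs with thin fibers}

If fibers of smaller arity are already thin, then $H$ can be approximated by
relations of smaller arity. This was proved without explicit bounds in
\cite{CT}. For $k=3$ and $r=1$, an exponential bound was obtained in
\cite{GSW2}. Iterating Lemma \ref{FIBERS} gives such a bound in all cases.

\begin{theorem}\label{RANK}
Let $1\le r<k$, and suppose that every fiber of $H$ with $r+1$ free variables is
$d$-thin (for $r=k-1$ this means that $H$ is $d$-thin). Then $H$ is
$\eps$-close to a Boolean function of at most $\eps^{-C}$ fibers, each with at
most $r$ free variables, where $C=C(k,d)$. In particular, $H$ is $\eps$-close to
a union of cells of an $r$-frame of order at most $2^{\eps^{-C}}$.
\end{theorem}

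\begin{proof}
We use induction on $k$. Let $F_0$ be an $(r+1)$-dimensional pattern that
contains all $(r+1)$-dimensional patterns of side $d$, say along its diagonal.
No fiber with $r+1$ free variables contains $F_0$. So $H$ does not contain the
$k$-dimensional pattern obtained from $F_0$ by adding dummy coordinates.

By Lemma \ref{FIBERS}, $H$ is $(\eps/2)$-close to a Boolean function of
$M\le\eps^{-C}$ fibers with at most $k-1$ free variables. Those with more than
$r$ free variables satisfy the hypothesis of the theorem. By induction, we can
replace each of them with error $\eps/(2M)$ by a Boolean function of
$(2M/\eps)^C$ of its own fibers with at most $r$ free variables.
\end{proof}

\section{Regularity partitions}\label{REG}

The frames in Theorem \ref{MAIN} make $H$ almost constant on most cells, and
this property is preserved when they are refined. To obtain a regularity lemma,
it remains to make the frames themselves regular.

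The Ackermann hierarchy is defined by $A_1(x)=2^x$, $A_{r+1}(0)=1$ and
$A_{r+1}(x+1)=A_r(A_{r+1}(x))$; non-integral arguments are rounded up. Thus
$A_2$ is the tower function and $A_3$ is the wowzer function. For arbitrary
$k$-uniform hypergraphs, regular partitions have size of type $A_k$ \cite{MS}.

\subsection{Regular complexes}

A \emph{complex of rank $r$} is a sequence $\PP^1,\dots,\PP^r$, where $\PP^j$ is
a $j$-frame. We denote the order of $\PP^j$ by $\ell_j$. For $|I|=j$, the
\emph{cells below $I$} are the cells into which $J_I$ is cut by the partitions
belonging to proper subsets of $I$. We say that the complex is
\emph{$(L,b)$-regular} if for every $2\le j\le r$, every $I$ with $|I|=j$ and
every class $P\in\PP^j_I$,
\begin{equation}\label{REGDEF}
\sum_{Q\text{ below }I}\bigl\|(\one_P-\pi(P\mid Q))\one_Q\bigr\|_\square
\le(L\,\ell_j\ell_{j+1}\cdots\ell_r)^{-b}.
\end{equation}
So each class is evenly distributed in most cells below it, and the error is
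polynomially small compared with the number of classes at its own level and at
the levels above. The next lemma is the usual energy increment argument. We
include it to keep track of the special role of $\ell_r$.

\begin{lemma}\label{REGULARIZE}
Let $2\le r\le k$, $b\ge1$ and $L\ge2$. Consider a complex of rank $r$, and let
$N$ be at least $L\ell_r$ and at least all its orders. The complex can be made
$(L,b)$-regular by refining $\PP^1,\dots,\PP^{r-1}$. The new orders are bounded
by the result of applying $A_{r-1}$ to $N$ at most $(L\ell_r)^C$ times, where
$C=C(k,b)$. In particular, they are at most $A_r(N^C)$.
\end{lemma}

\begin{proof}
We use induction on $r$, and repeat the following round.

First make $\PP^1,\dots,\PP^{r-1}$ an $(L\ell_r,b)$-regular complex. For $r=2$
there is nothing to do, and for $r>2$ we use the induction hypothesis. Now
\eqref{REGDEF} holds for $j<r$. If it also holds for $j=r$, we stop.

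Otherwise it fails for some $I$ with $|I|=r$ and some $P\in\PP^r_I$. Put
$\delta=(L\ell_r)^{-b}$. For every cell $Q$ below $I$ choose sets
$S_{Q,i}\subseteq J_{I\setminus\{i\}}$ ($i\in I$) and a sign, so that the
function $u=\sum_Q\pm\one_{Q\cap\bigcap_iS_{Q,i}}$ has inner product greater
than $\delta$ with $\one_P-\sum_Q\pi(P\mid Q)\one_Q$. Refine $\PP^{r-1}$ by all
the sets $S_{Q,i}$. This ends the round.

We have $|u|\le1$, and $u$ is constant on the new cells below $I$. So the round
increases
\[
\sum_{|I|=r}\ \sum_{P\in\PP^r_I}\ \sum_{Q\text{ below }I}\pi(Q)\,\pi(P\mid Q)^2
\]
by more than $\delta^2$. This sum is at most $\binom kr$ and does not decrease
under refinement. Hence there are at most $\binom kr\delta^{-2}+1$ rounds.

Suppose that at the start of a round all orders are at most $N'\ge N$. After the
first step they are at most $N''=A_{r-1}(N'^{\,C})$. There are at most
$N''^{\,2^r}$ cells below $I$, so the second step multiplies the order of
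$\PP^{r-1}$ by at most $2^{N''^{\,2^r}}$. Since $A_{r-1}(x)\ge2^x$, the effect of
the round is bounded by a constant number of applications of $A_{r-1}$. The last
assertion follows from $N\le A_r(N)$.
\end{proof}

\begin{theorem}\label{ACK}
Let $k\ge3$ and $b\ge1$, and let $H$ be a $d$-thin $k$-partite hypergraph. Then
$H$ is $\eps$-close to a union of cells of a $(1/\eps,b)$-regular complex of
rank $k-1$ with
\[
\ell_{k-1}\le\eps^{-C}\qquad\text{and}\qquad
\ell_1,\dots,\ell_{k-2}\le A_{k-1}(\eps^{-C}),
\]
where $C=C(k,d,b)$.
\end{theorem}

\begin{proof}
Take the two frames of Theorem \ref{MAIN} as $\PP^{k-1}$ and $\PP^{k-2}$, and
trivial frames at the lower levels. Apply Lemma \ref{REGULARIZE} with
$L=1/\eps$ and $N=A_{k-1}(\eps^{-C})$. Since $L\ell_{k-1}\le\eps^{-C}$, the
function $A_{k-2}$ is applied only polynomially many times. Each application
increases the argument of $A_{k-1}$ by $1$.
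\end{proof}

\begin{remark}
(i) The hypergraph $H$ is itself regular with respect to this complex in the
strongest sense: it is within $2\eps$ in the $L_1$ norm of its average over the
cells.

(ii) Under the hypothesis of Theorem \ref{RANK} with $r\ge2$, the same argument
gives a regular complex of rank $r$ whose orders are at most
$A_r(2^{\eps^{-C}})$.
\end{remark}

\subsection{Triple systems}

We conclude with the case $k=3$, in the language used in the earlier papers. We
view a $3$-graph $H$ on a finite set $V$ as a symmetric function on $V^3$ that
vanishes on triples with a repeated entry. Its $\VC_2$-dimension is then defined
as in Section \ref{PRELIM}. (Requiring all the vertices involved to be distinct
changes the dimension by at most $1$.)

A bigraph $B\subseteq X\times Y$ of density $p$ is \emph{$\delta$-regular} if
$\|\one_B-p\|_\square\le\delta$, with respect to the uniform measures on $X$ and
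$Y$. Up to a polynomial change in $\delta$, this is equivalent to the other
standard notions of regularity and quasirandomness.

A \emph{$(t,\ell)$-decomposition} of $V$ consists of a partition of $V$ into at
most $t$ classes and, for any two classes $X,Y$, a partition of $X\times Y$ into
at most $\ell$ bigraphs. The partition of $Y\times X$ is the transpose of that of
$X\times Y$. A \emph{triad} consists of three classes $X,Y,Z$ and three of these
bigraphs, one in each of $X\times Y$, $X\times Z$ and $Y\times Z$. Let
$T\subseteq X\times Y\times Z$ be its set of triangles, $p$ the product of its
three densities, and $\varrho$ the density of $H$ on $T$. The sets $T$ partition
$V^3$.

Let $\psi:~(0,1]\to(0,1]$ be increasing. Following Gowers \cite{Gow}, we call
the triad \emph{$(\eps,\psi)$-regular} if its bigraphs are $\psi(p)$-regular and
the function $f=(H-\varrho)\one_T$ satisfies
\begin{equation}\label{OCT}
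\E\prod_{a\in[2]^3}f(x_a)\le\eps p^4
\end{equation}
for a random box of side $2$ in $X\times Y\times Z$. The decomposition is
\emph{$(\eps,\psi)$-regular} if all but $\eps|V|^3$ triples are triangles of
$(\eps,\psi)$-regular triads. The counting lemma for $3$-graphs requires only a
polynomial $\psi$.

\begin{theorem}\label{TOWER}
For every $d$ there is a constant $C$ such that every $3$-graph of
$\VC_2$-dimension at most $d$ has an $(\eps,\psi)$-regular
$(t,\ell)$-decomposition with
\[
\ell\le\eps^{-C},\qquad t\le A_2\bigl(\eps^{-C}+2\psi(\eps^C)^{-3}\bigr).
\]
Moreover, all but $\eps|V|^3$ triples lie in regular triads with
$\min(\varrho,1-\varrho)\le\eps^2/4$.
\end{theorem}

\begin{proof}
By Theorem \ref{MAIN}, $H$ is $(\eps^3/12)$-close to a union $H'$ of cells of a
$2$-frame $\PP$ and a $1$-frame $\QQ$. Color each pair $(x,y)\in V^2$ by the six
classes that contain $(x,y)$ and $(y,x)$ in the three partitions of $\PP$. This
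uses $\ell\le\eps^{-C}$ colors, and the transpose of a color class is a color
class. Put
\[
\alpha=\frac\eps{10\ell},\qquad
\delta=\min\Bigl\{\psi(\alpha^3),\frac{\alpha^{21}}{21}\Bigr\}.
\]

Start from the common refinement of the three partitions of $\QQ$, which has at
most $2^{\eps^{-C}}$ classes. Refine it as in the proof of Szemer\'edi's Lemma,
until all but $\delta|V|^2$ pairs lie in products $X\times Y$ of classes on
which every color is $\delta$-regular. Each step replaces $t$ classes by at most
$t4^t$ classes. It also increases the sum over the colors of the mean square
densities by at least $\delta^3$, and this sum is at most $1$. So there are at
most $\delta^{-3}$ steps, and the final number of classes satisfies the stated
bound. The restrictions of the colors to the products $X\times Y$ complete the
decomposition.

Call a triad \emph{good} if
\begin{itemize}
\item[(i)] its three bigraphs are $\delta$-regular;
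\item[(ii)] each of them has density at least $\alpha$;
\item[(iii)] $\min(\varrho,1-\varrho)\le\eps^2/4$.
\end{itemize}
Triads violating (i) contain at most $3\delta|V|^3$ triples, and those violating
(ii) contain at most $3\ell\alpha|V|^3$. The function $H'$ is constant on the
triangles of every triad. So in a triad violating (iii) it differs from $H$ on
more than a fraction $\eps^2/4$ of the triangles, and such triads contain at most
$(\eps/3)|V|^3$ triples. Altogether, at most $\eps|V|^3$ triples lie outside the
good triads.

It remains to show that a good triad is $(\eps,\psi)$-regular. We have
$p\ge\alpha^3$, so its bigraphs are $\psi(p)$-regular. By the telescoping
argument of Lemma \ref{COUNT}, the density in the triad of a tripartite graph
with $e$ edges differs by at most $e\delta$ from the product of the
corresponding $e$ densities. In particular $\pi(T)\le p+3\delta\le2p$, where
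$\pi$ is the uniform measure on $X\times Y\times Z$. Hence
\[
\|f\|_2^2=\varrho(1-\varrho)\pi(T)\le\eps^2p/2.
\]
Let $u(x,y,z)$ be the probability that, for a random $(x',y',z')$, all eight
triples of the box $\{x,x'\}\times\{y,y'\}\times\{z,z'\}$ belong to $T$. Then
$\|u\|_2^2$ is the density of two octahedra glued along a triangle. This graph
has seven edges between any two of its three parts, and so
\[
\|u\|_2^2\le p^7+21\delta\le2p^7.
\]
Bounding seven of the eight factors in \eqref{OCT} by $\one_T$, we get
\[
\E\prod_{a\in[2]^3}f(x_a)\le\int|f|\,u\,d\pi\le\|f\|_2\|u\|_2\le\eps p^4.\qedhere
\]
\end{proof}

\begin{corollary}
If $\psi$ is a polynomial, then every $3$-graph of $\VC_2$-dimension at most $d$
has an $(\eps,\psi)$-regular decomposition with $\eps^{-C}$ classes of pairs, in
which the number of vertex classes is at most a tower of height $\eps^{-C}$.
Here $C=C(d,\psi)$.
\end{corollary}

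By Terry's lower bound \cite{T3} (see also \cite{GSW1}), the tower cannot be
replaced by any fixed number of exponentials.

\begin{remark}
We did not require the vertex classes to have equal size. This can be arranged
by using the equitable form of Szemer\'edi's Lemma in the proof. The resulting
partition refines the initial one outside a set of at most $\delta|V|$ vertices,
which changes the error of $H'$ by at most $3\delta$.
\end{remark}

Example \ref{LOWER} excludes a polynomial frame, but the cells of a frame are
rather special sets. Call a set of the form $S_1\cap\dots\cap S_k$, with
$S_i\subseteq J_{[k]\setminus\{i\}}$, a \emph{cylinder intersection}. The
hypergraph in that example is a disjoint union of $|E|$ cylinder intersections,
and $|E|$ is polynomial in $1/\eps$. This suggests that a fully polynomial
statement may hold for partitions that do not come from a frame. We have no
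proof for $k\ge3$.

\begin{conj}
If $H$ is a $d$-thin $k$-partite hypergraph, then $J$ has a partition into at
most $\eps^{-C(k,d)}$ cylinder intersections such that $H$ is $\eps$-close to a
union of some of them.
\end{conj}

\end{document}
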